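\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathcal{N}}

\title{The smallest strictly Neumaier graph and its generalisations,\\ by doubling a $4$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{strictly Neumaier graph} is a non-complete edge-regular graph which has a regular clique but is not strongly regular. Evans, Goryainov and Panasenko determined the smallest such graph, and extended it to two sequences of unbounded nexus by switching affine polar graphs. We give a short proof of their result. Both sequences arise from the $4$-cycle by repeating one doubling operation, so a single count gives their parameters and the numbers of common neighbours of non-adjacent vertices. The same operation leads to a short proof, without a computer, that the smallest strictly Neumaier graph is unique.

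\medskip\noindent\emph{Keywords:} edge-regular graph; regular clique; Neumaier graph; affine polar graph; switching; Hadamard matrix.
\end{abstract}

\section{Introduction}

A clique in a regular graph is called \emph{$m$-regular}, or \emph{regular with nexus $m$}, when each vertex outside it has exactly $m>0$ neighbours in it. Neumaier \cite{N81} asked whether a non-complete edge-regular graph with a regular clique has to be strongly regular. Greaves and Koolen \cite{GK18} found the first counterexamples, now called strictly Neumaier graphs, and asked how few vertices such a graph can have and whether larger values of the nexus occur. Evans, Goryainov and Panasenko \cite{EGP19} answered as follows.
\begin{enumerate}
\item[(A)] There is exactly one strictly Neumaier graph on at most $16$ vertices. Its parameters are $(16,9,4;2,4)$.
\item[(B)] For every $e\ge2$, two explicit graphs $\Gamma_{e,1},\Gamma_{e,2}$, obtained by switching $VO^+(2e,2)$, are strictly Neumaier graphs with nexus $2^{e-1}$ and with the edge-regular parameters of $VO^+(2e,2)$. The parameter $\mu$ splits into the three values $\mu$ and $\mu\pm2^{e-1}$.
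\end{enumerate}
Their proof of (A) uses a computed table of parameters and an exhaustive search. Their proof of (B) starts from the strong regularity of $VO^+(2e,2)$ and requires, for each sequence, a comparison of all pairs of rows of a $16\times16$ block matrix.

Abiad, De Boeck and Zeijlemaker \cite{ADZ24} later proved the uniqueness in (A) by hand, beginning with a case analysis of $4$-regular graphs on nine vertices. The work closest to ours is that of Evans, Goryainov, Ryabov and Zhao \cite[Section 4.2]{EGRZ26}. They join two $2$-clique extensions of a Cayley graph by means of a relative difference set, and compute the resulting parameters in a group ring. For odd $e\ge3$ this gives strictly Neumaier graphs with the parameters in (B). These are not the graphs in (B), since $\mu$ splits into $\mu$ and $\mu\pm2^{2e-3}$. The doubling used below is their construction with the group removed, so that the two graphs and the rule joining them can be chosen independently. A similar construction of strongly regular graphs, with three layers, appears in \cite{G26}.

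In this paper we observe that $\Gamma_{2,1}$ and $\Gamma_{2,2}$ are doubles of two $4$-cycles, and that $\Gamma_{e+1,i}$ is a double of $\Gamma_{e,i}$ and $VO^+(2e,2)$. This proves (B) by induction, for both sequences together, with no adjacency matrices and no facts about quadrics. The whole proof of (B) consists of Lemma \ref{double} and Section 5, which can be read directly after Section 2. In Sections 3 and 4 we prove (A), by showing that a smallest example must be a double. No outside results are needed.

\section{Preliminary}

Graphs are finite and simple, and $\Gamma(x)$ is the set of neighbours of $x$ in $\Gamma$. A non-empty $k$-regular graph on $v$ vertices is \emph{edge-regular} with parameters $(v,k,\lambda)$ if each edge lies in exactly $\lambda$ triangles. A non-complete edge-regular graph is \emph{strongly regular} if all pairs of distinct non-adjacent vertices have the same number $\mu$ of common neighbours. As in \cite{EGP19}, $NG(v,k,\lambda;m,s)$ is the set of non-complete edge-regular graphs with parameters $(v,k,\lambda)$ that have an $m$-regular clique of size $s$. Its members are \emph{Neumaier graphs}, and those that are not strongly regular are \emph{strictly Neumaier graphs}.

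\subsection{The parameters of affine polar graphs}

For $e\ge1$, put
\[
k_e=(2^{e-1}+1)(2^e-1),\qquad \mu_e=2^{e-1}(2^{e-1}+1),\qquad \lambda_e=\mu_e-2,
\]
and let $\N_e=NG(4^e,k_e,\lambda_e;2^{e-1},2^e)$. With $n=4^e$, we have
\begin{equation}\label{rec}
k_{e+1}=2k_e+1+n,\qquad \mu_{e+1}=2k_e+2=2\mu_e+n/2 .
\end{equation}
For $\Gamma\in\N_e$, let $\delta(\Gamma)$ be the set of values of $|\Gamma(x)\cap\Gamma(y)|-\mu_e$ on distinct non-adjacent vertices $x,y$. For example, $\N_1$ consists of the $4$-cycle, which has $\delta=\{0\}$.

\subsection{Doubling}

Let $G_0,G_1$ be graphs on a set $U$ of size $n$, and let $f\colon U\times U\to\F$ be a function, viewed as a matrix. The \emph{double} $D(G_0,G_1,f)$ has vertex set $\F\times\F\times U$, and adjacency of distinct vertices is given by
\begin{align*}
(a,c,u)\sim(a',c,w)&\iff u=w\ \text{ or }\ u\sim w\text{ in }G_c,\\
(a,0,u)\sim(a',1,w)&\iff a+a'=f(u,w).
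\end{align*}
The vertices with a given $c$ form a \emph{layer}, and $(0,c,u),(1,c,u)$ are \emph{twins}. Adding a function $g(u)+h(w)$ to $f$ only exchanges the names of some twins, so it gives an isomorphic graph. We call $f$ \emph{Hadamard} if any two distinct rows, and any two distinct columns, agree in exactly $n/2$ places.

Let $\Sigma$ be the double of two $4$-cycles $G_0,G_1$ with
\[
f(u,w)=p_0(u)\,p_1(w),
\]
where $p_c\colon U\to\F$ is a proper colouring of $G_c$. Up to isomorphism, $\Sigma$ does not depend on these choices.

\begin{lemma}\label{double}
The following hold.\\
{\rm(1)} If $G_0,G_1\in\N_e$ and $f$ is Hadamard, then $D=D(G_0,G_1,f)$ is in $\N_{e+1}$, and $\delta(D)=\{0\}\cup2\delta(G_0)\cup2\delta(G_1)$.\\
{\rm(2)} $\Sigma\in\N_2$, and $\delta(\Sigma)=\{0,\pm2\}$.
\end{lemma}

\begin{proof}
Let $G_0,G_1\in\N_e$, and for now let $f$ be arbitrary. In its own layer, a vertex $x$ and its neighbours make up $k_e+1$ pairs of twins. In the other layer, $x$ is adjacent to exactly one vertex of each pair of twins. Together with \eqref{rec}, this has the following consequences.
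\begin{itemize}
\item The valency is $2k_e+1+n=k_{e+1}$.
\item The vertices of layer $0$ lying over a $2^{e-1}$-regular $2^e$-clique of $G_0$ form a $2^e$-regular $2^{e+1}$-clique.
\item Twins have $2k_e=\lambda_{e+1}$ common neighbours.
\item Two vertices from different layers have $k_e$ common neighbours in each layer if they are adjacent, and $k_e+1$ otherwise. The totals are $\lambda_{e+1}$ and $\mu_{e+1}$.
\end{itemize}
There remain the pairs $(a,c,u),(a',c,w)$ with $u\ne w$. Let $t$ be their number of common neighbours in the other layer. Thus $t$ counts the places where rows $u,w$ of $f$ (columns, if $c=1$) agree when $a=a'$, and where they differ when $a\neq a'$. The total number of common neighbours is
\begin{align}
2\lambda_e+2+t&=\lambda_{e+1}+(t-n/2)&&\text{if }u\sim w\text{ in }G_c,\label{adj}\\
2(\mu_e+\varepsilon)+t&=\mu_{e+1}+2\varepsilon+(t-n/2)&&\text{otherwise},\notag
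\end{align}
where $\mu_e+\varepsilon=|G_c(u)\cap G_c(w)|$.

In part (1) we always have $t=n/2$. In part (2), the rows of $f$ are $0$ and $p_1$ according to colour, and the columns are $0$ and $p_0$. So $t=2=n/2$ if $u\sim w$. Otherwise $\varepsilon=0$, and $t$ takes both values $0$ and $4$.
\end{proof}

\section{Conditions that force strong regularity}

Let $\Gamma\in NG(v,k,\lambda;m,s)$ have an $m$-regular $s$-clique $S$. Since $\Gamma$ is not complete, $m<s$. Put $\nu=k-\lambda-1$. For an edge $xy$, this is the number of neighbours of $x$ that are neither equal nor adjacent to $y$.

Let $T$ be any $s$-clique, and let $t_w=|\Gamma(w)\cap T|$ for $w\notin T$. Double counting gives $\sum t_w=s(k-s+1)$ and $\sum t_w(s-t_w)=s(s-1)\nu$. For $T=S$ these equations read
\begin{equation}\label{count}
(v-s)m=s(k-s+1),\qquad (v-s)m(s-m)=s(s-1)\nu .
\end{equation}
They also show that $\sum(t_w-m)^2$ does not depend on $T$, and so is zero. This is Neumaier's observation \cite{N81} that every $s$-clique is $m$-regular.

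The next lemma is also known; see \cite{S15,GK18} and \cite[Theorem 1]{EGP19}, whose argument we follow for the last inequality.

\begin{lemma}\label{cond}
If $\Gamma$ is not strongly regular, then $s-m\ge2$, $s\ge4$ and $\nu>s-m$.
\end{lemma}

\begin{proof}
Exactly $v-2k+\lambda$ vertices are adjacent to neither end of a given edge. If $s-m=1$, an edge of $S$ shows that this number is $0$. Then $\Gamma$ is a regular complete multipartite graph, which is strongly regular. So $s-m\ge2$.

If every neighbourhood can be partitioned into $(s-1)$-cliques, then $\Gamma$ is strongly regular with $\mu=mk/(s-1)$, because all $s$-cliques are $m$-regular. This excludes $s=3$, where $m=1$ and hence $\lambda=1$.

Let $x$ lie in an $s$-clique $T$. Each $y\in\Gamma(x)\setminus T$ has $s-m$ non-neighbours in $T$, so $\nu\ge s-m$. Suppose that equality holds. Then $\Gamma(x)\setminus T$ is a clique, and its size is $k-s+1=s-1$ by \eqref{count}. So $\Gamma(x)$ splits into two $(s-1)$-cliques, and every neighbour of $x$ again lies in an $s$-clique. As $\Gamma$ is connected, every neighbourhood splits in this way, a contradiction.
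\end{proof}

\section{Small parameter tuples and the smallest strictly Neumaier graph}

\begin{lemma}\label{small}
A strictly Neumaier graph on at most $16$ vertices has parameters $(16,9,4;2,4)$.
\end{lemma}

\begin{proof}
We have $\nu\geq3$ and $m(s-m)\le s^2/4$. If $s\ge6$, then \eqref{count} gives $v\ge s+4\nu(s-1)/s\ge16$. Equality would need $s=6$ and $m=\nu=3$, contrary to $\nu>s-m$. So $(s,m)$ is one of
\[
(4,1),\ (4,2),\ (5,1),\ (5,2),\ (5,3),
\]
and $v-s$ equals $4\nu$, $3\nu$, $5\nu$, $10\nu/3$, $10\nu/3$ respectively. Since $\nu>s-m$ and $v\le16$, the triple $(s,m,\nu)$ is $(4,2,3)$, $(4,2,4)$ or $(5,3,3)$. By \eqref{count}, the first gives $k=15/2$, the second gives the stated parameters, and the third gives $(v,k,\lambda)=(15,10,6)$.

In the third case the complement is $4$-regular, and its non-adjacent vertices have exactly one common neighbour. We count in the complement, as in \cite[Lemma 3.1]{ACDKZ23}. Of the $12$ paths of length two starting at a vertex, exactly $10$ end at non-neighbours. So each vertex lies in exactly one triangle, and five triangles cover the graph. No two vertices have two common neighbours, so there is no $4$-cycle. Hence the six edges leaving a triangle end in six distinct, pairwise non-adjacent vertices. Five triangles cannot cover these.
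\end{proof}

\begin{theorem}\label{A}
Up to isomorphism, $\Sigma$ is the only strictly Neumaier graph on at most $16$ vertices. Its parameters are $(16,9,4;2,4)$.
\end{theorem}

\begin{proof}
By Lemma \ref{double}, $\Sigma$ is such a graph. Let $\Gamma$ be another, with regular clique $\{1,2,3,4\}$. We work in its complement $X$. By Lemma \ref{small}, $X$ is $6$-regular, and distinct non-adjacent vertices have exactly two common neighbours. The twelve other vertices fall into six pairs $P_{ij}=X(i)\cap X(j)$. The observations that follow hold under all permutations of the indices.

Let $y\in P_{12}$ have $y_{ij}$ neighbours in $P_{ij}$. These six numbers have sum $4$. Counting the common neighbours of $y$ with $3$ and with $4$, we find
\begin{equation}\label{loc}
y_{13}+y_{23}+y_{34}=y_{14}+y_{24}+y_{34}=2,\qquad\text{and so}\qquad y_{12}=y_{34}.
\end{equation}
Hence either $P_{12}$ and $P_{34}$ are edges which together induce a $4$-cycle, or $P_{12}\cup P_{34}$ contains no edge. In the latter case, the two vertices of $P_{12}$ have no common neighbours besides $1$ and $2$, and each has four further neighbours. Therefore:
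\begin{itemize}
\item[$(*)$] if $P_{12}$ is not an edge, then each vertex of $P_{13}\cup P_{14}\cup P_{23}\cup P_{24}$ has exactly one neighbour in $P_{12}$.
\end{itemize}

\emph{Case 1: no $P_{ij}$ is an edge.} By $(*)$, any two pairs sharing an index are joined by a perfect matching. So $y\in P_{12}$ has two common neighbours with $1$. There are four paths of length two from $y$ to $P_{13}$: two through $1$, one through $P_{14}$ and one through $P_{23}$. Two of them end at the non-neighbour of $y$ in $P_{13}$, so two end at its neighbour. Thus every edge of $X$ lies in two triangles, and $\Gamma$ is strongly regular, a contradiction.

\medskip
\emph{Case 2: every $P_{ij}$ is an edge.} Now \eqref{loc} becomes
\begin{equation}\label{one}
y_{13}+y_{23}=y_{14}+y_{24}=1 .
\end{equation}
So each of $P_{12},P_{13},P_{23}$ sends two edges in total to the other two. It follows that any two pairs sharing an index are joined by exactly one edge.

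Write $P_{12}=\{y,y'\}$ and $R=P_{13}\cup P_{14}$. Suppose that both edges from $P_{12}$ to $R$ are at $y'$, so that $y'$ has no neighbour in $P_{23}\cup P_{24}$. The three neighbours of $y$ other than $1,2,y'$ are then adjacent to neither $1$ nor $y'$. Each has two neighbours in $X(1)=P_{12}\cup R$, and so has one in $R$. Counting also the two paths through $y'$, we get five paths of length two from $y$ to $R$ that avoid $1$. But the four vertices of $R$ are non-adjacent to $y$, so each ends just one such path.

Hence $y$ and $y'$ each have one neighbour in $R$. By symmetry, $X(1)$ induces a hexagon $y,y',w',w,z',z$, where $P_{13}=\{w,w'\}$ and $P_{14}=\{z,z'\}$. By \eqref{one}, $y$ has no neighbour in $P_{24}$, $w$ has none in $P_{34}$, and no vertex of $P_{23}$ is adjacent to both. So $1$ is the only common neighbour of the non-adjacent vertices $y$ and $w$, a contradiction.

\medskip
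\emph{Case 3: some $P_{ij}$ are edges and some are not.} We may assume that $P_{12},P_{34}$ are not edges and that $P_{13},P_{24}$ are. By $(*)$, each vertex of the $4$-cycle $P_{13}\cup P_{24}$ has a neighbour in each of $P_{12},P_{34}$, and so has none in $P_{14}\cup P_{23}$. By $(*)$ again, $P_{14}$ is an edge. Thus $X$ splits into two layers, each inducing a disjoint union of two $4$-cycles:
\[
\{1,2\}\cup P_{12}\ \text{ and }\ \{3,4\}\cup P_{34};\qquad P_{13}\cup P_{24}\ \text{ and }\ P_{14}\cup P_{23}.
\]
Call opposite vertices of these cycles twins. Two twins have four neighbours each in the other layer, and none in common there. So every vertex of that layer is adjacent to exactly one of them. Passing back to $\Gamma$, we obtain $\Gamma\cong D(G,G,f)$ for some $f$, where $G$ is the $4$-cycle on $\mathbb{Z}_4$.

By \eqref{adj}, cyclically consecutive rows of $f$ are at Hamming distance $2$, and so are cyclically consecutive columns. By Lemma \ref{double}, $f$ is not Hadamard, so by symmetry we may assume that rows $0$ and $2$ are not at distance $2$. Both are at distance $2$ from row $1$, so their distance is even, and equals $0$ or $4$. After adding a suitable $g(u)+h(w)$ to $f$, rows $0$ and $2$ and column $0$ vanish. The distance condition now forces columns $1$ and $3$ to be $(0,1,0,1)^{\top}$, and then column $2$ to vanish. So $f(u,w)=uw\bmod2$, and $\Gamma\cong\Sigma$.
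\end{proof}

This last description also shows that $\Sigma$ is vertex-transitive. One may exchange all twins, exchange the layers, or apply the automorphism $(a,0,u)\mapsto(a,0,u+1)$, $(a,1,w)\mapsto(a+w,1,w)$.

\section{The two generalisations of the smallest strictly Neumaier graph}

\subsection{The two constructions}

Let $Q(x)=x_1x_2+x_3x_4+\dots+x_{2e-1}x_{2e}$; we use the same letter in every dimension. The \emph{affine polar graph} $\Gamma_e=VO^+(2e,2)$ has vertex set $\F^{2e}$, and distinct $x,y$ are adjacent when $Q(x+y)=0$. In particular, $\Gamma_1$ is a $4$-cycle. To \emph{switch} between two disjoint sets of vertices is to interchange the edges and non-edges between them.

Let $e\ge2$, and name the last four coordinates $(x_{2e-3},x_{2e-2},x_{2e-1},x_{2e})=(a,c,b,d)$. A list of conditions in square brackets denotes the set of vectors that satisfy these conditions and have $x_2=x_4=\dots=x_{2e-4}=0$. The graphs of \cite[Section 5]{EGP19} are obtained from $\Gamma_e$ by two successive switchings, between the following sets:
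\[
\begin{array}{lll}
\Gamma_{e,1}:& [c=0,\,d=0],\ [c=1,\,d=0], &\text{then }\ [c=0,\,b=0],\ [c=1,\,b=0];\\[3pt]
\Gamma_{e,2}:& [c=0,\,d=0],\ [c=0,\,d=1], &\text{then }\ [c=0,\,b+d=1],\ [c=1,\,b=0].
\end{array}
\]
In the notation of that paper, the first row is $W_1$, $v+W_1$, $W_2$, $v+W_2$, and the second row is $W_1$, $v+W_1$, $V_1\cup V_2$, $C$.

\subsection{Both constructions are repeated doubles}

\begin{theorem}\label{B}
For $e\ge2$ and $i\in\{1,2\}$, the graph $\Gamma_{e,i}$ is strictly Neumaier, with parameters
\[
\bigl(2^{2e},\ (2^{e-1}+1)(2^e-1),\ 2(2^{e-2}+1)(2^{e-1}-1);\ 2^{e-1},\ 2^e\bigr).
\]
The numbers of common neighbours of its distinct non-adjacent vertices are precisely $\mu_e-2^{e-1}$, $\mu_e$ and $\mu_e+2^{e-1}$, where $\mu_e$ is the parameter $\mu$ of $\Gamma_e$.
\end{theorem}

\begin{proof}
The listed parameters are those of $\N_e$. So we must show that $\Gamma_e$ and $\Gamma_{e,i}$ are in $\N_e$, with $\delta(\Gamma_e)=\{0\}$ and $\delta(\Gamma_{e,i})=\{0,\pm2^{e-1}\}$.

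Write a vector of $\F^{2e+2}$ as $(x_1,x_2,u)$, and put $q(u,w)=Q(u+w)$. For $u\neq u'$, the function $q(u,w)+q(u',w)$ of $w$ is affine and non-constant, so the symmetric matrix $q$ is Hadamard. Distinct vectors $(x_1,x_2,u)$ and $(y_1,y_2,w)$ are adjacent in $\Gamma_{e+1}$ when $(x_1+y_1)(x_2+y_2)=q(u,w)$. This says that
\[
\Gamma_{e+1}=D(\Gamma_e,\Gamma_e,q)\qquad(e\ge1).
\]
For $e\geq2$, each switching set for $\Gamma_{e+1,i}$ is $\F\times\{0\}\times W$, where $W$ is the corresponding set for $\Gamma_{e,i}$. The switchings therefore only change the graph used in layer $0$, and
\[
\Gamma_{e+1,i}=D(\Gamma_{e,i},\Gamma_e,q)\qquad(e\ge2).
\]
All our claims now follow from Lemma \ref{double} by induction, once we show that $\Gamma_{2,1}\cong\Gamma_{2,2}\cong\Sigma$.

So let $e=2$, and write $u=(b,d)$ and $w=(b',d')$. Note that $b+d$ is a proper colouring of $\Gamma_1$. Both switchings for $\Gamma_{2,1}$ are between the layers of $D(\Gamma_1,\Gamma_1,q)$, and each adds to $q$ the product of the indicator functions of its two sets. Thus $\Gamma_{2,1}=D(\Gamma_1,\Gamma_1,f_1)$, where
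\begin{align*}
f_1&=(b+b')(d+d')+(1+d)(1+d')+(1+b)(1+b')\\
&=(b+d)(b'+d')+(bd+b+d)+(b'd'+b'+d').
\end{align*}
The first switching for $\Gamma_{2,2}$ replaces $\Gamma_1$ in layer $0$ by the $4$-cycle $G$ in which $u\sim w$ when $b\ne b'$. The second is between the layers. Thus $\Gamma_{2,2}=D(G,\Gamma_1,f_2)$, where
\begin{align*}
f_2&=(b+b')(d+d')+(b+d)(1+b')\\
&=b(b'+d')+(bd+b+d)+b'd'.
\end{align*}
Each $f_i$ is a product of proper colourings of the two $4$-cycles, plus a function of the form $g(u)+h(w)$. So both graphs are isomorphic to $\Sigma$.
\end{proof}

\section{Concluding remarks}

The proof explains the three values in Theorem \ref{B}. Edge-regularity of a double constrains only those pairs of rows and columns of $f$ that are indexed by edges. The graph $\Sigma$ uses this freedom to produce the deviations $\pm2$, and each later step multiplies them by two.

Lemma \ref{double} also gives more than is needed here. At any step after $\Sigma$, one may replace $q$ by any Hadamard matrix of the same order, and $\Gamma_e$ by any graph in $\N_e$, and the result is still a strictly Neumaier graph.

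We have not revisited the other classification results of \cite{EGP19}, such as the computations for more than $16$ vertices. Nor do we address the conjecture made there that $\Gamma_{e,1}$ and $\Gamma_{e,2}$ are non-isomorphic for all $e\ge3$. By the recursion, the two sequences differ only in the way the vertices of $\Sigma$ are identified with $\F^4$.

\end{document}
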